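\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\gs}{{\rm gs}}
\newcommand{\Her}{\mathsf{H}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Branching law and self-trapping time of the pseudo Jahn-Teller dynamics\\
in one-dimensional confined fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the motion of an impurity in a harmonically trapped one-dimensional Fermi gas after a sudden shift of the impurity trap. Simulations with five fermions have shown that synthetic conical intersections cause population transfer and self-trapping in this system. We prove laws for both effects for every particle number $N$, starting from the full Schr\"odinger equation. (i) For a heavy impurity the wavefunction becomes a sum of Gaussian packets that branch at zeros of Hermite polynomials. In oscillator units the hopping probability is $\exp[-\pi\rho/(2g^2v)]$, where $g$ is the repulsion, $v$ the impurity speed and $\rho$ the density of an ideal trapped Fermi gas. The adiabatic approximation therefore fails precisely at $g\sim(m_I/m_B)^{1/4}$, and self-trapping sets in before the Born-Huang term can reflect the impurity. (ii) For any fixed $m_I\ge m_B$ and all but countably many impurity trap frequencies, an impurity released outside a strongly repulsive cloud stays on its side for all times $t\ll g^N$. The exponent $N$ is optimal. The probability of finding the impurity between two fermions tends to zero uniformly in time, even when it changes sides.
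\end{abstract}
\maketitle

\section{Introduction}

The Born-Oppenheimer approximation \cite{BO} assigns a slow particle to a single potential energy curve (PEC) generated by its fast environment. Where two curves nearly touch, this assignment fails. The static consequences are known as the pseudo Jahn-Teller effect \cite{Bersuker}. The dynamical ones are commonly described by Landau-Zener transitions \cite{LZ} and by trajectories that hop between curves \cite{Tully}.

Becker, Koutentakis and Schmelcher found that an impurity in a trapped one-dimensional Fermi gas realizes this physics, with the inverse repulsion $1/g$ acting as a second coordinate \cite{B24}. They identified a conical intersection at the trap center for odd particle numbers, found evidence for further ones, and related them to resonant transport of a fermion through the impurity. In Ref.~\cite{B25} they simulated a trap quench with five fermions and mass ratio four. They observed transfer between PECs and, for a large shift and strong repulsion, self-trapping of the impurity outside the cloud, which they attributed to the Born-Huang term. A recent numerical study treats baths prepared with a hole \cite{B26}. These works do not provide a formula for the transferred population, a criterion for adiabaticity, or the duration of the self-trapping.

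Analytical results exist for neighboring problems. At equal masses and traps, strong repulsion gives a spin chain with exchange of order $1/g$ \cite{chain}, and a mass imbalance lifts the degeneracy between particle orderings \cite{imbalance}. Hagedorn and Joye \cite{HJ} and Rousse \cite{Rousse} proved the Landau-Zener formula for molecular wave packets at small avoided crossings; see Ref.~\cite{FGH} for conical intersections. We adopt their method of matching inner and outer solutions. Their theorems require a fast Hamiltonian that is sufficiently smooth in the slow coordinate, which a moving contact potential is not. A Born-Oppenheimer theorem for the spectrum of three particles with contact forces appears in Ref.~\cite{CPS}.

In this work we answer the three questions left open above, for every particle number. Theorem~\ref{th:branch} gives the post-quench wavefunction of a heavy impurity through any finite number of crossings, from the adiabatic to the impenetrable regime. Theorem~\ref{th:trap} holds at finite mass ratio and shows that self-trapping lasts for a time of order $g^N$.

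Section~\ref{sec:setup} defines the model, and Sec.~\ref{sec:method} derives its conical intersections and the branching rule. Section~\ref{sec:heavy} treats the heavy impurity for small and large shifts. Section~\ref{sec:finite} turns to finite masses, and Sec.~\ref{sec:summary} summarizes the results and their limits. The proofs are given in Appendices~\ref{app:bath}--\ref{app:trap}.

\section{Setup}\label{sec:setup}

We consider $N\ge1$ spin-polarized fermions at positions $x_j$ and one impurity at $X$. We set $\hbar=m_B=\omega_B=1$ and write
\begin{equation}
\eps=\sqrt{m_B/m_I},\qquad \kappa=\frac{m_I\omega_I^2}{m_B\omega_B^2},\qquad \eta=\frac1g>0 .
\end{equation}
The Hamiltonian, defined through its quadratic form, is
\begin{equation}
\begin{split}
H(x_s)&=-\tfrac{\eps^2}{2}\partial_X^2+\tfrac\kappa2(X-x_s)^2+H_B(X),\\
H_B&=\sum_{j=1}^Nh_j,\quad h=-\tfrac12\partial_x^2+\tfrac12x^2+g\delta(x-X).
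\end{split}
\end{equation}
The system starts in the ground state of $H(x_s)$ with $x_s>0$ and evolves under $H=H(0)$. This is the protocol of Ref.~\cite{B25}, whose main case is $N=5$, $\eps=1/2$, $\kappa=1$.

By antisymmetry we may work in the chamber $x_1<\dots<x_N$ with Dirichlet conditions. The walls $\Sigma_n=\{X=x_n\}$ divide it into sectors $\Omega_0,\dots,\Omega_N$, where $\Omega_n$ has $n$ fermions to the left of the impurity. The probability of $\Omega_n$ at time $t$ is denoted by $\Pi_n(t)$.

Let $e_0(X)<e_1(X)<\dots$ be the levels of $h$. We label a PEC by the set $S$ of its $N$ occupied levels. Its bath state is a real Slater determinant $\Phi_S(X)$, and
\begin{equation}
E_S=\sum_{j\in S}e_j,\qquad W_S=\tfrac\kappa2X^2+E_S .
\end{equation}
The lowest curve, $S=\{0,\dots,N-1\}$, carries the label ``gs''. The population of a curve is $n_S(t)=\int dX\,|\langle\Phi_S(X)|\Psi(X;t)\rangle|^2$.

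\section{Methodology and analytical approach}\label{sec:method}

\subsection{The synthetic conical intersections}

Let $\varphi_m$ be the oscillator eigenfunctions, $\Her_m$ the Hermite polynomials, and $\rho_m=\sum_{j<m}\varphi_j^2$ the density of $m$ noninteracting fermions.

\begin{proposition}\label{pr:cone}
At $g=\infty$, the levels $e_{m-1}$ and $e_m$ coincide exactly at the zeros of $\Her_m$. Let $X_*$ be such a zero, and put $\xi=X-X_*$, $\rho=\rho_m(X_*)$, $\lambda=\int_{-\infty}^{X_*}\varphi_m^2$ and $\bar\lambda=1-\lambda$. In a real orthonormal basis that consists of the left and right orbitals at $\eta=0$, the operator $h$ acts on these two levels as an analytic matrix
\begin{equation}\label{eq:matrix}
m+\tfrac12+\rho\begin{pmatrix}-\dfrac{\xi+\eta/2}{\lambda}&\dfrac{\eta}{2\sqrt{\lambda\bar\lambda}}\\[8pt]
\dfrac{\eta}{2\sqrt{\lambda\bar\lambda}}&\dfrac{\xi-\eta/2}{\bar\lambda}\end{pmatrix}+O(\xi^2+\eta^2).
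\end{equation}
\end{proposition}

The lowest PEC thus has exactly $N$ conical intersections, located at the zeros of $\Her_N$. For $N=5$ these are $0$ and $\pm[(5\pm\sqrt{10})/2]^{1/2}$, or approximately $0,\pm0.96,\pm2.02$. This agrees with the positions reported in Ref.~\cite{B25}. The difference of the diagonal slopes and the coupling are
\begin{equation}\label{eq:Fbeta}
F=\frac{\rho}{\lambda\bar\lambda},\qquad \beta=\frac{\rho}{2g\sqrt{\lambda\bar\lambda}} .
\end{equation}
The weight $\lambda$ cancels in the Landau-Zener exponent for speed $v$:
\begin{equation}\label{eq:LZ}
\frac{2\pi\beta^2}{Fv}=\frac{\pi\rho_m(X_*)}{2g^2v}.
\end{equation}
In laboratory units this reads $\pi\hbar^4\omega_B\rho_m/(2m_B^2g^2v)$.

\subsection{The branching rule}

We let $\eps\to0$ at fixed $N,\kappa,x_s$ and use the slow time $s=\eps t$. The coupling may depend on $\eps$ in any way such that
\begin{equation}\label{eq:limit}
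g\to g_*\in(0,\infty],\qquad \eps g^2\to\gamma\in[0,\infty].
\end{equation}
A zero of $\Her_m$ is \emph{active} for $S$ if exactly one of $m-1,m$ belongs to $S$.

A \emph{branch} consists of a label $S$, a weight $w$, and a trajectory with $\dot q=p$ and $\dot p=-W_S'(q)$. Here $W_S$ is evaluated at $g_*$ and the dot denotes $d/ds$. Initially there is one branch of weight one on the lowest curve. It is at rest at the minimum $X_0$ of $\kappa(X-x_s)^2/2+E_\gs(X)$.

If $g_*<\infty$, this branch never splits. If $g_*=\infty$, a branch splits whenever it reaches an active zero $X_*$ of some $\Her_m$. A fraction $e^{-\Lambda}$ of its weight exchanges $m-1\leftrightarrow m$ in $S$, and the remainder keeps $S$, where
\begin{equation}\label{eq:Lambda}
\Lambda=\frac{\pi\rho_m(X_*)}{2\gamma|p|}\in[0,\infty].
\end{equation}
This is Eq.~\eqref{eq:LZ} with $v=\eps|p|$. Both $q$ and $p$ are continuous at a split. If several pairs of levels are active at the same point, they split independently.

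\section{Dynamics of a heavy impurity}\label{sec:heavy}

\begin{theorem}\label{th:branch}
Fix $N$, $\kappa$ and $g_*$. For all $x_s$ outside a countable set, the rule above produces finitely many branches $b$ in any finite time. Let $s>0$ be a time at which no branch is at an active zero. In the limit \eqref{eq:limit},
\begin{equation}\label{eq:main}
\Big\|\Psi(s/\eps)-\sum_b\sqrt{w_b}\;u_b(X)\,\Phi_{S_b}(X)\Big\|\longrightarrow0 .
\end{equation}
The $u_b$ are normalized Gaussians of width of order $\sqrt\eps$. Their mean values of $X$ and $-i\eps\partial_X$ tend to $q_b(s)$ and $p_b(s)$.
\end{theorem}

No truncation of the number of channels is involved. Many-body curves also cross at points other than the active zeros, and the theorem shows that these crossings cause no transfer in the limit. If no two branches share the same $(S,q,p)$, the packets are asymptotically orthogonal. Then
\begin{equation}
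n_S\to\sum_{b:\,S_b=S}w_b ,
\end{equation}
and the impurity density tends weakly to $\sum_bw_b\delta(X-q_b)$. Branches that coincide interfere, with phases that are constructed in the proof.

\subsection{The smaller shift and the onset of non-adiabaticity}

Suppose that $g_*=\infty$ and that the initial branch reaches a zero of $\Her_N$. Just after this passage, the first excited PEC has the limiting population $e^{-\Lambda}$ and the lowest one has $1-e^{-\Lambda}$. For odd $N$ and the central crossing, which governs the small-shift case of Ref.~\cite{B25}, the density entering $\Lambda$ is
\begin{equation}
\rho_N(0)=\frac{N!!}{(N-1)!!\,\sqrt\pi}.
\end{equation}
The passage is adiabatic if and only if $\gamma=0$, that is,
\begin{equation}
g\ll(m_I/m_B)^{1/4}.
\end{equation}
Doubling the admissible repulsion thus requires a sixteen times heavier impurity.

\subsection{The larger shift}

Since $E_\gs$ is bounded, a sufficiently large shift places $X_0$ to the right of all zeros $X_k$ of $\Her_N$ and supplies enough energy to pass them all. At a given position, no branch is faster than the one that stays on the lowest curve. During the first sweep this branch therefore forms the leading density peak. For $g_*=\infty$, its weight after crossing the cloud is
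\begin{equation}\label{eq:front}
\prod_{k=1}^N\left(1-\exp\left[-\frac{\pi\rho_N(X_k)}{2\gamma|p_k|}\right]\right),
\end{equation}
where $p_k^2=2[W_\gs(X_0)-W_\gs(X_k)]$.

For $\gamma=\infty$ the labels are exchanged at every active zero. Each fermion then keeps its left or right orbital, the impurity pushes the gas like a piston, and $\Pi_N\to1$. Equation~\eqref{eq:front} describes the whole crossover from complete passage to this self-trapping.

\subsection{Role of the Born-Huang term}

The two adiabatic approximations of Ref.~\cite{B25} evolve the impurity in the potential $W_\gs$, either without or with the Born-Huang term $\frac{\eps^2}{2}\|\partial_X\Phi_\gs\|^2$.

\begin{proposition}\label{pr:BH}
Let $\eps g^2\to\infty$ with $\eps^2g^3$ bounded, and take a large shift as above outside the exceptional set. Start both adiabatic approximations from the initial Gaussian of Theorem~\ref{th:branch}. Then both carry the impurity past all $N$ fermions with probability tending to one, whereas the exact dynamics has $\Pi_N\to1$.
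\end{proposition}

The Born-Huang term therefore cannot be the general cause of self-trapping, because it misses the effect throughout the window
\begin{equation}
(m_I/m_B)^{1/4}\ll g\lesssim(m_I/m_B)^{1/3}.
\end{equation}
By Eq.~\eqref{eq:matrix}, its peaks have the leading height $\eps^2g^2/(8\lambda\bar\lambda)$. They reach the kinetic energy only at $g\sim(m_I/m_B)^{1/2}$. At mass ratio four these scales are not separated, so there is no conflict with the data of Ref.~\cite{B25}.

\section{Self-trapping at finite mass ratio}\label{sec:finite}

Equation~\eqref{eq:LZ} gives a loss of order $g^{-2}$ per passage, which suggests a lifetime of order $g^2$. At fixed mass, however, the motion within each sector is quantized, and the successive losses do not add up.

\begin{theorem}\label{th:trap}
Fix $N\ge1$ and $m_I\ge m_B$. For all $\kappa>0$ outside a countable set and all sufficiently large $x_s$, the following statements hold as $g\to\infty$.
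\begin{enumerate}
\item[(a)] $\sup_{t\ge0}\sum_{0<n<N}\Pi_n(t)\to0$.
\item[(b)] If $t_g/g^N\to0$, then $\inf_{0\le t\le t_g}\Pi_N(t)\to1$.
\item[(c)] There are couplings $g_k\to\infty$ and times $t_k\le Cg_k^N$ such that $\liminf_k\Pi_0(t_k)>0$.
\end{enumerate}
If, in addition, $\kappa$ is small enough, then (c) holds along every sequence $g_k\to\infty$.
\end{theorem}

For five fermions the self-trapping time thus scales as $g^5$. By (a) and (c), the impurity eventually appears on the opposite side without ever acquiring a finite probability inside the cloud. The inner sectors are off resonance, while reflection symmetry keeps $\Omega_0$ and $\Omega_N$ in resonance.

Formal perturbation theory, with one factor $1/g$ per wall, suggests the exponent $N$. It is not a proof, because the walls meet at corners where the impurity can pass several fermions at once. Appendix~\ref{app:trap} controls all corners by means of Vandermonde determinants. Some values of $\kappa$ must be excluded in general: for $\eps=\kappa=1$ all sectors are degenerate, and the spin chain \cite{chain} changes the ordering on the time scale $g$.

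\section{Summary and Outlook}\label{sec:summary}

We have derived the pseudo Jahn-Teller dynamics of a trapped impurity for an arbitrary number of fermions. For a heavy impurity, the transfer between PECs follows the explicit rule \eqref{eq:Lambda}, and adiabaticity is lost at $g\sim(m_I/m_B)^{1/4}$. At finite mass ratio, self-trapping generically lasts for a time of order $g^N$.

Both theorems are asymptotic at fixed $N$. They give no error bar at the simulated values $m_I=4m_B$ and $g\le5$. Theorem~\ref{th:trap} includes this mass ratio, but we have not decided whether the particular value $\kappa=1$ is exceptional for it. Natural next steps are to locate the exceptional frequencies, to treat impurities lighter than the bath atoms, and to let $N$ grow with $g$.

\appendix

\section{The bath at fixed impurity position}\label{app:bath}

We write $a\lesssim b$ for $a\le Cb$ with $C$ independent of the limiting parameters. Here and in Appendices~\ref{app:branch} and~\ref{app:BH} we use the comoving coordinates $y_j=x_j-X$ \cite{LLP}. The domain of $h$ is then independent of $X$.

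\subsection{Proof of Proposition~\ref{pr:cone}}

At $g=\infty$ the spectrum consists of simple left levels and simple right levels. Suppose that a left orbital with $l$ nodes and a right orbital with $r$ nodes have the same energy. After rescaling, they join to a smooth oscillator eigenfunction with $m=l+r+1$ nodes, one of them at $X$. There are $l+r=m-1$ lower levels, so the pair is $(e_{m-1},e_m)$. Conversely, cutting $\varphi_m$ at a zero produces such a pair.

Let $f$ be the decaying solution of $(h-z)f=0$ for $y\ne0$ with $f(0)=1$, and let $[f']$ be the jump of its derivative. The condition $[\psi']=2g\psi(0)$ gives Krein's formula
\begin{equation}
(h-z)^{-1}=(h_\infty-z)^{-1}+\frac{\eta\,|f\rangle\langle\bar f|}{1-\eta[f']/2}.
\end{equation}
Hence the spectral projectors of isolated groups of levels are analytic in $(X,\eta)$, including at $\eta=0$. They have real analytic orthonormal bases \cite{Kato}. These vectors are analytic in the oscillator form norm and are $O(\eta)$ at $y=0$. Their $X$ derivatives are therefore bounded in the form norm of $h$, uniformly in $\eta$.

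For an eigenfunction $\psi_a$ of $h_\infty$, integration by parts gives $\int f\psi_a=[\psi_a']/(2(e_a-z))$. The first-order matrix of $h$ in $\eta$ is thus $-\eta[\psi_a'][\psi_b']/4$. At $X_*$ the two orbitals are the restrictions of $\varphi_m/\sqrt\lambda$ and $\varphi_m/\sqrt{\bar\lambda}$. Their jumps are $-\varphi_m'/\sqrt\lambda$ and $\varphi_m'/\sqrt{\bar\lambda}$. Hadamard's formula for a moving Dirichlet wall gives the slopes $-\varphi_m'^2/(2\lambda)$ and $\varphi_m'^2/(2\bar\lambda)$. Finally, the Christoffel-Darboux identity gives $\varphi_m'(X_*)^2=2\rho_m(X_*)$. This proves Eq.~\eqref{eq:matrix}. \qed

\subsection{Derivative bounds}

Let $P=-i\sum_j\partial_{y_j}$ and $A=i\partial_X+P$. For fixed $S$, put
\begin{equation}
G(X)=\min\{1,\ \eta+\operatorname{dist}(X,\text{active zeros})\}.
\end{equation}
Since $\Phi_S$ is real, $A\Phi_S$ is orthogonal to $\Phi_S$. It is therefore a sum of single particle-hole excitations. On their span, define
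\begin{equation}
\Phi_S^{(1)}=(H_B-E_S)^{-1}A\Phi_S .
\end{equation}
Only single-particle gaps enter this inverse. For bounded $X$ and $\eta$, and $k\le2$, we claim that
\begin{equation}\label{eq:bounds}
\begin{gathered}
\|H_B^{1/2}\partial_X^k\Phi_S\|\lesssim G^{-k},\quad
\|H_B^{1/2}\partial_X^k\Phi^{(1)}_S\|\lesssim G^{-2-k},\\
|E_S'|\lesssim1,\quad |E_S''|\lesssim1+\eta^2G^{-3},\quad |E_S'''|\lesssim G^{-2}.
\end{gathered}
\end{equation}

Locally in $(X,\eta)$, split the one-body space into analytic blocks with separated spectra: single levels, crossing pairs, and an unoccupied remainder. Full and empty blocks contribute analytically to $\Phi_S$ and $E_S$.

In an active pair the traceless part of $h$ is $a_1\sigma_z+a_2\sigma_x$, with $a_1=F\xi/2+O(\eta+\xi^2)$ and $a_2$ equal to $\eta$ times a nonvanishing analytic function. The half gap $f=(a_1^2+a_2^2)^{1/2}$ is comparable to $G$. The $k$th derivatives of the mixing angle and of $f$ are $O(G^{-k})$ and $O(G^{1-k})$. Moreover,
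\[
f''=\frac{a_1a_1''+a_2a_2''}{f}+\frac{(a_1a_2'-a_1'a_2)^2}{f^3}=O(1+\eta^2G^{-3}).
\]
Between different blocks, division by the particle-hole energy is given by a contour integral of the block resolvents and is analytic. Within an active pair it costs one factor $G^{-1}$. These facts give Eq.~\eqref{eq:bounds}. \qed

\section{Proof of Theorem~\ref{th:branch}}\label{app:branch}

\subsection{Generic shifts}

At $g_*$, the function $E_\gs$ is analytic except for concave kinks. A minimizer $X_0$ therefore avoids the kinks and obeys $W_\gs'(X_0)=\kappa x_s$. We exclude three countable sets of shifts.

First, minimizers are monotone in $x_s$, so they are unique except at countably many shifts. Second, the piecewise analytic function $W_\gs'$ has countably many critical values, so we may assume $W_\gs''(X_0)>0$. Third, we require $W_\gs(X_0)\ne W_S(X_*)$ for all $S$ and all Hermite zeros. Each of these countably many equalities has only isolated solutions with $W_\gs'(X_0)\neq0$.

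All branches have the energy $W_\gs(X_0)$. They thus visit finitely many labels in a bounded interval, and they pass active zeros at speeds bounded below. Since speeds and forces are bounded, there are finitely many splits in finite time.

The forces at coupling $g$ converge, with their derivatives, away from the active zeros. The passages are transversal. Hence the classical trajectories at coupling $g$ converge to those at $g_*$.

\subsection{Error estimate}

With $K=-i\eps\partial_X$, the comoving Hamiltonian is
\begin{equation}
H=\tfrac12(K-\eps P)^2+\tfrac\kappa2X^2+H_B(X).
\end{equation}
The norms $\|\psi\|_\pm=\|H^{\pm1/2}\psi\|$ are conserved, and they satisfy $\|\psi\|_-+\|P\psi\|_-\lesssim\|\psi\|$. For a trial function $\psi(s)$ in the form domain, Duhamel's formula gives
\begin{multline}\label{eq:Duhamel}
\|\psi(s_1)-e^{-iH(s_1-s_0)/\eps}\psi(s_0)\|_-\\
\le\frac1\eps\int_{s_0}^{s_1}\|(H-i\eps\partial_s)\psi\|_-\,ds .
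\end{multline}
The exact solution and the final packets have bounded $\|\cdot\|_+$. Because $\|\psi\|^2\le\|\psi\|_+\|\psi\|_-$, it suffices to prove Eq.~\eqref{eq:main} in $\|\cdot\|_-$. This avoids the singular term $P^2$, which is defined only as a form.

We use the Gaussians \cite{Hag}
\begin{equation}\label{eq:Gauss}
u=\frac{Z^{-1/2}}{(\pi\eps)^{1/4}}\exp\frac i\eps\Big[\theta+p(X-q)+\frac{\dot Z}{2Z}(X-q)^2\Big]
\end{equation}
with $\operatorname{Im}(\bar Z\dot Z)=1$. We cut them off smoothly at $|X-q|\sim\eps^{2/5}$, which causes errors smaller than any power of $\eps$.

\subsection{Initial state}

Let $W^s=\kappa(X-x_s)^2/2+E_\gs$ at coupling $g$. These potentials converge locally uniformly, converge smoothly near $X_0$, and are uniformly confining. The harmonic approximation \cite{Simon} therefore applies to $K^2/2+W^s$. Its gap is of order $\eps$, and its ground state, of energy $\mu$, approaches a positive Gaussian $u$. The trial state $u\Phi_\gs$ has energy $\mu+o(\eps)$ in $H(x_s)$.

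Let $f(X)$ be the bath norm of $\Psi(X;0)$, and let $c(X)=\langle\Phi_\gs|\Psi(X;0)\rangle$. Both ground states are positive in the chamber, so $0\le c\le f$. In the laboratory frame $|f'|\le\|\partial_X\Psi\|$, and hence
\[
\mu+o(\eps)\ge\langle f,(\tfrac12K^2+W^s)f\rangle+\int(e_N-e_{N-1})(f^2-c^2)\,dX .
\]
It follows that $\|f-u\|\to0$. The gap $e_N-e_{N-1}$ is bounded below near $X_0$, so $\int(f^2-c^2)\to0$. Thus $\|\Psi(0)-u\Phi_\gs\|\to0$.

\subsection{Adiabatic propagation}

Put $\ell=\eps^{3/8}$. Consider a time interval on which either $\eta\ge\sqrt\eps$ or $G(q)\gtrsim\ell$. In both cases, on the support of $u$,
\[
G(X)^{-1}\lesssim G(q)^{-1}\big(1+|X-q|/\sqrt\eps\big).
\]
With $W=W_S$ at coupling $g$, solve
\[
\dot q=p,\quad\dot p=-W',\quad\ddot Z=-W''Z,\quad\dot\theta=\tfrac12p^2-W .
\]
Equation~\eqref{eq:bounds} and transversality give $\int|W''(q)|\,ds\lesssim1$. Hence $Z$ and $\dot Z$ are bounded, and so is $1/Z$ by the Wronskian condition. The Gaussian solves the Schr\"odinger equation with the second-order Taylor polynomial of $W$ at $q$.

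Set $\Theta=\Phi_S+\eps p\,\Phi_S^{(1)}$. A direct calculation gives
\begin{equation}
\begin{split}
(H&-i\eps\partial_s)(u\Theta)=\big[(\tfrac12K^2+W-i\eps\partial_s)u\big]\Theta\\
&-\eps\,[(K-p)u]\,A\Phi_S-\eps^2p\,(Ku)\,A\Phi_S^{(1)}\\
&+\tfrac12\eps^2u\,A^2\Theta-i\eps^2\dot p\,u\,\Phi_S^{(1)} .
\end{split}
\end{equation}
By Eq.~\eqref{eq:bounds}, the five terms have $\|\cdot\|_-$ of order at most $\eps^{3/2}G^{-2}$, $\eps^{3/2}G^{-1}$, $\eps^2G^{-3}$, $\eps^2G^{-2}$ and $\eps^2G^{-2}$, where $G=G(q)\gtrsim\sqrt\eps$. Also $\int G^{-2}ds\lesssim1/G_{\min}$, and the corrector $u(\Theta-\Phi_S)$ is $O(\eps G^{-2})$.

By Eq.~\eqref{eq:Duhamel}, the packet $u\Phi_S$ thus follows its curve with error
\begin{equation}\label{eq:outer}
O(\sqrt\eps/G_{\min}).
\end{equation}
For $\gamma=0$ we have $G_{\min}\ge\min(1,\eta)\gg\sqrt\eps$, which proves the theorem in this case.

\subsection{Passage through an active zero}

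Now let $\gamma>0$, so that $\eta\lesssim\sqrt\eps$. Shift time so that the incoming packet has $q=X_*-p\ell$ at $s=-\ell$, and keep this value of $p$ fixed. The packet then has the form $e^{ip\xi/\eps}a(\xi+p\ell)\Phi_S$, with a Gaussian envelope $a$.

The pairs active at $X_*$ are disjoint, since consecutive Hermite polynomials have no common zero. Choosing one basis orbital of Proposition~\ref{pr:cone} from each active pair gives smooth determinants $\Xi_\sigma(X)$. They span an invariant space of $H_B(X)$, which is a tensor product of two-level spaces. On it, $\kappa X^2/2+H_B=M(\xi)+O(\xi^2+\eta^2)$, where
\begin{equation}
M=c_0+c_1\xi+\sum_i\big[\tfrac12F_i(\xi-\xi_i)\sigma_z^{(i)}+\beta_i\sigma_x^{(i)}\big].
\end{equation}
Here $c_0,c_1$ are bounded scalars and $\xi_i=O(\eta)$. For $|\xi|\asymp\ell$, the $\Xi_\sigma$ agree with the adiabatic determinants up to signs and $O(\eta/\ell)$. Let $\sigma_0$ correspond to $S$ on the incoming side.

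Let $\mathcal U(\xi,\xi')$ solve $i\eps p\,\partial_\xi\mathcal U=M\mathcal U$ with $\mathcal U(\xi',\xi')=1$. For $|s|\le\ell$ and $\xi'=\xi-p(s+\ell)$, take
\begin{equation}
\psi=e^{\frac i\eps[p\xi-\frac12p^2(s+\ell)]}\,a(\xi-ps)\sum_\sigma\mathcal U(\xi,\xi')_{\sigma\sigma_0}\,\Xi_\sigma .
\end{equation}
The coefficient vector $v=a\,\mathcal U_{\cdot\,\sigma_0}$ obeys $i\eps(\partial_s+p\partial_\xi)v=Mv$. The residual therefore has three parts.

The Taylor remainder of the potential is $O(\ell^2)$. Terms containing $P$ or derivatives of $\Xi_\sigma$ are $O(\eps)$. The last part is $\eps^2\partial_\xi^2v/2$. At fixed $s$,
\[
i\eps p\,\frac{d\,\mathcal U}{d\xi}=M(\xi)\,\mathcal U-\mathcal U\,M(\xi')=O(\ell),
\]
because $c_0$ cancels. Differentiating once more shows that this part is also $O(\ell^2+\eps)$. The total error in Eq.~\eqref{eq:Duhamel} is thus $O(\ell^3/\eps)=O(\eps^{1/8})$.

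The matrix $\mathcal U$ is a scalar phase times a tensor product of Landau-Zener propagators. We use the classical result \cite{LZ} for $i\partial_\tau\chi=(\tau\sigma_z+\nu\sigma_x)\chi$ with bounded real $\nu$. For $\tau\tau'<0$, its propagator is
\begin{equation}
e^{-i\vartheta(\tau)\sigma_z}\,\mathcal S\,e^{i\vartheta(\tau')\sigma_z}+O(|\tau|^{-1}+|\tau'|^{-1}),
\end{equation}
where $\vartheta=\tau^2/2+(\nu^2/2)\ln|\tau|$. The matrix $\mathcal S$ is constant and unitary, with $|\mathcal S_{11}|^2=|\mathcal S_{22}|^2=e^{-\pi\nu^2}$. For the $i$th pair,
\[
\tau=\pm\sqrt{\frac{F_i}{2\eps|p|}}\,(\xi-\xi_i),\qquad
\pi\nu^2=\frac{2\pi\beta_i^2}{F_i\,\eps|p|}\to\Lambda .
\]

At $s=\ell$ we have $\xi=p\ell+\zeta$ and $\xi'=-p\ell+\zeta$, and $\zeta$ is of order $\sqrt\eps$ under the envelope. The logarithms are constant up to $O(|\zeta|/\ell)$. The remaining phase of each matrix element is $\eps^{-1}$ times a real quadratic polynomial in $\zeta$. Its linear coefficient is $O(\ell)$ and its quadratic coefficient is bounded.

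Each outgoing component is therefore again of the form \eqref{eq:Gauss}, with center $X_*+p\ell$ and momentum $p+O(\ell)$, up to an error $O(\eps^{1/8})$. Keeping the orbital in a pair has probability $e^{-\pi\nu^2}$, and it exchanges the labels $m-1$ and $m$. This is the branching rule.

Between these windows, Eq.~\eqref{eq:outer} gives the error $O(\eps^{1/8})$. Applying the two steps to each of the finitely many branches and using linearity proves Eq.~\eqref{eq:main}. \qed

\section{Proof of Proposition~\ref{pr:BH}}\label{app:BH}

The exact statement $\Pi_N\to1$ is the case $\gamma=\infty$ of Theorem~\ref{th:branch}. For the lowest curve, the bounds \eqref{eq:bounds} hold uniformly on the real line. Indeed, the gap stays open at large $|X|$, and $\partial_XH_B=\sum_jx_j$ is uniformly bounded relative to $H_B^{1/2}$.

The Born-Huang term equals $\eps^2\|A\Phi_\gs\|^2/2$. Its force is $O(\eps^2G^{-3})=O(\eps^2g^3)$. Either adiabatic potential $\mathcal V$ thus has $\mathcal V'-\kappa X$ bounded. Away from the kinks, $\mathcal V'$ converges uniformly to the limiting force.

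Let $(q,p)$ be the trajectory on the limiting lowest curve, and let $d(s)$ be its distance from the kinks, capped at one. Then
\[
|\mathcal V'(X)+\dot p|\le C|X-q|/d+o(1).
\]
For the adiabatic solution $u$, put $a=\limsup\|(X-q)u\|$ and $k=\limsup\|(K-p)u\|$. The Heisenberg equations show that $a$ and $k$ are locally Lipschitz, and that $\dot a\le k$ and $\dot k\le Ca/d$ in integrated form.

Gronwall's inequality and continuity give $a=k=0$ up to the first kink, reached at time $s_*$. Just after it, $a\le(s-s_*)\sup k$ and $d\gtrsim s-s_*$, so again $a=k=0$. Repeating this argument, $u$ follows $q$ past all $N$ zeros. Beyond the last zero, $\Phi_\gs$ has all fermions on the right in the limit. \qed

\section{Proof of Theorem~\ref{th:trap}}\label{app:trap}

We return to the laboratory frame and fix $\eps\le1$. Write
\[
T=-\tfrac12\Delta_x-\tfrac{\eps^2}{2}\partial_X^2,\qquad V=\tfrac12|x|^2+\tfrac\kappa2X^2 .
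\]
Let $H^{(n)}$ be $T+V$ on $\Omega_n$ with Dirichlet conditions. Reflection identifies $H^{(0)}$ with $H^{(N)}$.

Monotone form convergence and compactness give $H\to\bigoplus_nH^{(n)}$ in the norm-resolvent sense \cite{Kato}. The same holds for $H(x_s)$, and for the Dirichlet restriction $H_{\le n}$ of $H$ to $X<x_{n+1}$. For $\re\kappa>0$ the resolvents at $-1$ are holomorphic and uniformly bounded. By Vitali's theorem, the convergence extends locally uniformly to these complex $\kappa$.

\subsection{Absence of resonances}

\begin{lemma}\label{le:res}
Except for countably many $\kappa>0$, the operator $H^{(N)}$ shares no eigenvalue with any $H^{(n)}$, $0<n<N$.
\end{lemma}

\begin{proof}
Each $H^{(n)}$ is a self-adjoint holomorphic family of type (B) with compact resolvent. Its eigenvalues thus form countably many analytic branches on $\kappa>0$ \cite[Ch.~VII]{Kato}. It suffices to show that no branch $E(\kappa)$ belongs to both operators.

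Suppose one does. Since $E'=\langle X^2\rangle/2\ge0$, it is bounded as $\kappa\downarrow0$. In an inner sector $X^2\le|x|^2$, so $E'\le E$. The eigenfunctions in $\Omega_N$ therefore have bounded energy and bounded $\langle X^2\rangle$. A subsequence converges to a normalized Dirichlet eigenfunction $\psi$ in $\Omega_N$ with $\kappa=0$.

Extend $\psi$ by zero. For $a\ge0$, the translate $\psi(x,X-a)$ is an admissible test function. Fourier transformation in $X$ gives $\int\mu(k)e^{-ika}dk=0$, with the real integrable function
\[
\mu(k)=\big\langle\hat\psi(k),\big(\tfrac12\eps^2k^2-\tfrac12\Delta_x+\tfrac12|x|^2-E\big)\hat\psi(k)\big\rangle .
\]
Complex conjugation gives the same identity for $a<0$, so $\mu=0$. Hence $\hat\psi(k)=0$ for large $|k|$, and $\psi$ is entire in $X$. It vanishes for $X<x_N$, so $\psi=0$, a contradiction.
\end{proof}

\subsection{Barrier functions}

We use comparison with positive supersolutions, in the manner of Agmon \cite{Agmon}. Ours are built from the Vandermonde determinant, the positive harmonic function of a Weyl chamber \cite{Grabiner}. For $0\le n\le N$ define
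\begin{gather*}
\Gamma_n=\{X<x_{n+1}<\dots<x_N\}\subset\mathbb R^{N+1},\\
D_n=\prod_{j>n}(x_j-X)\prod_{n<i<j}(x_j-x_i),
\end{gather*}
with $\Gamma_N=\mathbb R^{N+1}$ and $D_N=1$. Let $d_n$ be the degree of $D_n$, and put $\theta=1/d_0$ and $R^2=|x|^2+X^2/\eps^2$. Choose $\alpha_0>\dots>\alpha_N>0$ with $\alpha_0^2R^2\le\re V$. On $\Gamma_n$ set
\begin{equation}
b_n=\mathcal F(D_n)\,e^{-\alpha_nR^2/2},\qquad\mathcal F(D)=\frac{D}{(1+D^\theta)^{1/\theta}},
\end{equation}
and extend $b_n$ by zero.

\begin{lemma}\label{le:bar}
(i) In $\Gamma_n$ we have $(T+\re V)b_n\ge Q_nb_n$, where $Q_n\ge0$ and each set $\{Q_n\le C\}$ is compact in $\Gamma_n$.

(ii) For $n<N$, put $J_n=D_ne^{-\alpha_nR^2/2}/(x_{n+1}-X)$, a polynomial times a Gaussian. Then $b_n\le(x_{n+1}-X)J_n$ in $\Gamma_n$, and $|\nabla b_n|\lesssim J_n\lesssim b_{n+1}$ on $\Sigma_{n+1}$.
\end{lemma}

\begin{proof}
Since $D_n$ is harmonic for equal masses,
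\[
TD_n=\frac{1-\eps^2}{2}\,D_n\sum_{\substack{i,j>n\\ i\ne j}}\frac1{(x_i-X)(x_j-X)}\ge0 .
\]
This is the only place where $m_I\ge m_B$ is needed.

Let $n<N$. Differentiating $\ln D_n$ along a fixed direction inside $\Gamma_n$ gives a sum of positive multiples of the inverse linear factors of $D_n$. Hence $|\nabla D_n|\gtrsim D_n^{1-1/d_n}$. Using $\mathcal F'>0$ and $\mathcal F''/\mathcal F=-(1+\theta)D^{\theta-2}(1+D^\theta)^{-2}$, we obtain
\[
T\mathcal F(D_n)\ge c\,D_n^{\theta-2/d_n}(1+D_n^\theta)^{-2}\mathcal F(D_n).
\]
The Gaussian factor adds
\[
\alpha_nd_nD_n\mathcal F'+\tfrac12\big[\alpha_n(N+1)-\alpha_n^2R^2\big]\mathcal F\ge-\tfrac12(\re V)\,\mathcal F .
\]
We may thus take $Q_n=\frac12\re V+cD_n^{\theta-2/d_n}(1+D_n^\theta)^{-2}$ and $Q_N=\frac12\re V$. Since $\theta<2/d_n$, this proves (i).

For (ii), use $\mathcal F(D)\le D$ and $\mathcal F'(0)=1$. On $\Sigma_{n+1}$,
\[
\frac{D_n}{x_{n+1}-X}=D_{n+1}\prod_{j>n+1}(x_j-X).
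\]
The last product and $D_{n+1}/\mathcal F(D_{n+1})$ grow at most polynomially. They are absorbed because $\alpha_n>\alpha_{n+1}$.
\end{proof}

\subsection{One factor $1/g$ per fermion}

\begin{lemma}\label{le:gN}
Let $v\in C_c^\infty(\Omega_N)$ and $v'\in C_c^\infty(\Omega_0)$. Then
\begin{equation}
\langle v',(H-z)^{-1}v\rangle=O(g^{-N}),
\end{equation}
locally uniformly for $\re\kappa>0$ and $z$ outside the spectra of all $H^{(n)}$.
\end{lemma}

\begin{proof}
Put $u=(H-z)^{-1}v$, so that $\|u\|\lesssim1$, and extend it by zero. Define
\[
M_n=\int|u|\,b_n,\qquad B_n=\int_{\Sigma_n}|u|\,b_n ,
\]
where wall integrals use the measure $d^Nx$. Let $\mathfrak a$ be the form of $T+\re V$ on $\mathbb R^{N+1}$.

\emph{Step 1: crossing a wall.} Test the equation for $u$ with $\chi\bar u/(|u|^2+a^2)^{1/2}$ for $\chi\ge0$, take real parts, and let $a\downarrow0$. This gives Kato's inequality
\begin{equation}\label{eq:Kato}
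\mathfrak a(|u|,\chi)+g\sum_j\int_{\Sigma_j}|u|\chi\le\int(\re z\,|u|+|v|)\chi .
\end{equation}
The choice $\chi=b_N$ gives $gB_N\lesssim1$.

For $1\le n<N$ choose $\chi=b_n$, which vanishes on the support of $v$. Integrate by parts in $\Gamma_n$, first on translates of the cone into its interior. The bulk term is nonnegative by Lemma~\ref{le:bar}(i). On $\partial\Gamma_n$, the function $|u|$ vanishes except on $\Sigma_{n+1}$. Lemma~\ref{le:bar}(ii) thus gives $\mathfrak a(|u|,b_n)\ge-CB_{n+1}$, and
\begin{equation}\label{eq:wall}
gB_n\lesssim M_n+B_{n+1}.
\end{equation}

\emph{Step 2: a dual solution.} For $0\le n<N$, solve $(H_{\le n}-z)w=b_n\bar u/|u|$, with the right side zero where $u=0$. Then $\|w\|\lesssim1$. We claim that $|w|\lesssim b_n$.

As in Eq.~\eqref{eq:Kato}, the extension of $|w|$ by zero satisfies $(T+\re V-\re z)|w|\le b_n$ weakly. The local bound for subsolutions \cite[Thm.~8.17]{GT} shows that $|w|$ is bounded on compact sets, uniformly in $g$. Hence $|w|\le Cb_n$ on the compact set $\{Q_n\le\re z+1\}$, with some $C\ge1$.

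Let $f=(|w|-Cb_n)_+$. It vanishes on this set and on $\partial\Gamma_n$. Testing the inequalities for $|w|$ and $b_n$ with $f$ gives $\mathfrak a(f,f)\le\re z\,\|f\|^2$. On the other hand, the ground-state transformation with the positive supersolution $b_n$ gives
\[
\mathfrak a(f,f)\ge\int Q_nf^2\ge(\re z+1)\|f\|^2 .
\]
Thus $f=0$, which proves the claim.

\emph{Step 3: Green's formula.} Let $\chi_a$ be a smooth function of $r=x_{n+1}-X$ that rises from $0$ to $1$ on $a<r<2a$. Test the equation for $w$ with $\chi_au$ and the equation for $u$ with $\chi_aw$, without complex conjugation. Subtraction gives
\[
\int\chi_a|u|b_n=\int wu\,T\chi_a-\int w\,\nabla\chi_a\cdot\nabla u ,
\]
where the $X$ component of the scalar product has weight $\eps^2$.

In the layer, $|w|\lesssim aJ_n$. The second term is bounded by a constant times the layer integral of $J_n|\nabla u|$, which vanishes as $a\downarrow0$ at fixed $g$. The first is bounded by $C/a$ times the layer integral of $J_n|u|$. By the trace theorem, this bound tends to $C\int_{\Sigma_{n+1}}J_n|u|$. Therefore
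\begin{equation}\label{eq:bulk}
M_n\lesssim B_{n+1}.
\end{equation}

Equations~\eqref{eq:wall} and \eqref{eq:bulk} give $B_n\lesssim B_{n+1}/g$. Together with $B_N\lesssim1/g$, this yields $M_0\lesssim B_1\lesssim g^{-N}$. Since $|v'|\lesssim b_0$, the lemma follows.
\end{proof}

\subsection{Parts (a) and (b)}

For $n<N$ we have $X<x_N$ in $\Omega_n$, so the pre-quench potential is at least $cx_s^2$ there. The lowest pre-quench energy in $\Omega_N$ stays bounded as $x_s\to\infty$, as one sees by translating a trial state in $X$. For large $x_s$, the initial state therefore converges as $g\to\infty$ to a state $\Psi_\infty$ that is positive in $\Omega_N$ and zero elsewhere.

Take $\kappa$ as in Lemma~\ref{le:res}. By linearity, density and unitarity, it suffices to prove (a) and (b) for initial states in one eigenspace $\mathcal E$ of $H^{(N)}$. Let $\mathcal P$ be the spectral projector of $H$ for a small circle around its eigenvalue. It converges in norm to the projector onto $\mathcal E\oplus\mathcal E'$, where $\mathcal E'$ is the mirror image in $\Omega_0$. Since $\mathcal P$ commutes with the evolution, (a) follows.

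Choose $v_i\in C_c^\infty(\Omega_N)$ whose projections form a basis of $\mathcal E$, and let $v_i'$ be their mirror images. Contour integration of Lemma~\ref{le:gN} gives
\begin{equation}\label{eq:block}
|\langle v_i',\mathcal Pv_j\rangle|+|\langle v_i',H\mathcal Pv_j\rangle|\lesssim g^{-N}.
\end{equation}
Let $\mathcal Q$ be the orthogonal projector onto the span of the $\mathcal Pv_j$. It converges to the projector onto $\mathcal E$.

The vectors $(\mathcal P-\mathcal Q)v_i'=\mathcal Pv_i'+O(g^{-N})$ form a basis of the range of $\mathcal P-\mathcal Q$, with a uniformly invertible Gram matrix. Equation~\eqref{eq:block} therefore implies $\|(1-\mathcal Q)H\mathcal Q\|\lesssim g^{-N}$. Duhamel's formula then gives
\begin{equation}
\|(1-\mathcal Q)e^{-iHt}\mathcal Q\|\lesssim t\,g^{-N},
\end{equation}
which proves (b).

\subsection{Part (c)}

Let $E$ be the simple lowest eigenvalue of $H^{(N)}$. Off resonance, it gives rise to an even and an odd eigenstate $\psi_\pm$ of $H$, with energies $E_\pm$. These states tend to the even and odd combinations of the two outer ground states.

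The positive state $\Psi_\infty$ has a nonzero overlap with the ground state of $H^{(N)}$. At time $\pi/|E_--E_+|$ this component has moved to $\Omega_0$. It thus suffices to show that $|E_--E_+|\gtrsim g^{-N}$ along a sequence of couplings.

\emph{Small $\kappa$.} As $\kappa\downarrow0$, the energy $E$ tends to the free bath energy $N^2/2$. The lowest bath energy in an inner sector is continuous in $X$, exceeds $N^2/2$, and diverges as $|X|\to\infty$. For small $\kappa$, therefore, $E$ lies below all inner sectors.

Take $0\le v\in C_c^\infty(\Omega_N)$ with $v\neq0$, its mirror image $v'$, and $u_0=H^{-1}v>0$. We first show that
\begin{equation}\label{eq:low}
u_0\gtrsim g^{-N}v' .
\end{equation}
In $\Omega_N$ we have $u_0\ge(H^{(N)})^{-1}v>0$. Rescale $X$ so that $T$ is isotropic. Take a small box $|r|<r_0$ centered on a wall $\Sigma_n$ and away from the other walls, with the normal coordinate $r$ positive in $\Omega_n$.

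Let $Y$ be the Dirichlet ground state of the cross section. Let $k$ solve $-k''/2+Ck+c\,g\,\delta(r)k=0$ with $k(-r_0)=0$ and $k(r_0)=1$, where $c$ accounts for the rescaling. For large $C$, the product $Yk$ is a subsolution, and $k(-r_0/2)\gtrsim1/g$. By comparison, the lower bound on $u_0$ loses at most one factor of order $1/g$ at each wall. Harnack's inequality connects the boxes within each sector, and Eq.~\eqref{eq:low} follows.

Fix $z<E$ close to $E$ and take $g$ large. The constants below are independent of $z$. By positivity and the ground-state pole of $H^{(N)}$,
\[
u=(H-z)^{-1}v\ge(H^{(N)}-z)^{-1}v\gtrsim\frac{v}{E-z}.
\]
Since $u=H^{-1}(v+zu)$, we get $u\ge\mu u_0$ with $\mu=c/(E-z)$. In $\Omega_0$, the nonnegative function $u-\mu u_0$ satisfies $(T+V-z)(u-\mu u_0)=z\mu u_0$. It thus dominates $z\mu(H^{(0)}-z)^{-1}u_0$. With Eq.~\eqref{eq:low}, this gives
\begin{equation}\label{eq:double}
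\langle v',u\rangle\gtrsim g^{-N}(E-z)^{-2}.
\end{equation}

On the other hand, put $A_\pm=\langle\psi_\pm,v\rangle^2$. Lemma~\ref{le:gN} on a fixed circle around $E$ and Cauchy's formula give
\[
\langle v',u\rangle=\frac{A_+}{E_+-z}-\frac{A_-}{E_--z}+O(g^{-N}).
\]
By Eq.~\eqref{eq:block}, $A_+-A_-=O(g^{-N})$. Hence, for large $g$,
\[
\langle v',u\rangle=\frac{A_-(E_--E_+)}{(E_+-z)(E_--z)}+O\Big(\frac{g^{-N}}{E-z}\Big).
\]
Comparing with Eq.~\eqref{eq:double} for $z$ close enough to $E$ yields $\liminf_{g\to\infty}g^N(E_--E_+)>0$.

\emph{General $\kappa$.} The simple eigenvalue $E(\kappa)$ continues holomorphically to a connected neighborhood of the positive axis. By the analytic Fredholm theorem, it meets the inner spectra only on a discrete set, because it does not meet them for small $\kappa$. The complement of this set is connected.

On each compact part of this complement, $E_\pm(\kappa)$ and their rank-one Riesz projectors $\mathcal P_\pm$ are holomorphic for large $g$. Lemma~\ref{le:gN} gives
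\[
(E_--E_+)\langle v',\mathcal P_-v\rangle=\langle v',(H-E_+)\mathcal Pv\rangle=O(g^{-N}).
\]
Locally in $\kappa$, we can choose $v$ so that $\langle v',\mathcal P_-v\rangle$ has a nonzero limit. The functions $g^N(E_--E_+)$ are therefore locally bounded.

By Montel's theorem they converge, along some sequence $g_k\to\infty$, to a holomorphic function. This function is nonzero for small positive $\kappa$, so it has only countably many zeros. Adding these zeros to the exceptional set proves (c). \qed

\end{document}
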